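\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A Uniform Null Law and Analytic Calibration for\\
the Adaptive Rank Truncated Product Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the asymptotic null distribution of the adaptive rank
truncated product statistic, also known as the adaptive Fisher statistic.
Given $n$ independent $p$-values, the test evaluates the significance of the
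product of the $k$ smallest for every $k\le K$ and keeps the best result. It
is customarily calibrated by resampling. We show that its null distribution
function at $\alpha$ is $\{1+o(1)\}\{1-\exp(-\alpha M)\}$ as $\alpha\to0$,
uniformly over all $1\le K\le n$, where $M$ is an explicit effective number of
tests. This number has two phase transitions, at
$K\asymp\sqrt{\log(1/\alpha)}$ and at $K\asymp\log(1/\alpha)$. The Bonferroni
correction is asymptotically exact precisely below the first transition. At a
fixed overall level, the correct factor is
$\log K\sqrt{\log\log K}/(2\sqrt\pi)$. We also calibrate the test by
one-dimensional integrals. The resulting $p$-value is valid in every finite
sample, and its relative error vanishes in the tail, uniformly in $n$ and $K$.
\end{abstract}

\noindent\textbf{Keywords:} adaptive Fisher test; Darling--Erd\H{o}s theorem;
effective number of tests; $L$-statistic; $p$-value combination; rank truncated
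product.

\section{Introduction}\label{sec:intro}

Combining $p$-values is a basic step in meta-analysis, in the analysis of gene
sets, and in screening many data sequences for a common change. Given
independent $p$-values $p_1,\ldots,p_n$, we consider testing the hypothesis
that all of them are uniform. The evidence may be concentrated in a few
$p$-values or spread over many. Moreover, the combined test is often repeated
over thousands of genes or locations, so it must be calibrated far into the
tail.

The classical procedures use either the smallest $p$-value \citep{tippett1931}
or the product of all of them \citep{fisher1932}. Truncation interpolates
between the two. \citet{zaykin2002} multiply the $p$-values below a threshold,
\citet{zhang2020} add a weighting parameter, and the rank truncated product of
\citet{dudbridge2003} multiplies the $k$ smallest. The null distribution of
each of these statistics is known when its tuning parameters are fixed.

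However, the best value of $k$ depends on the unknown number of signals.
\citet{hoh2001} proposed to examine the successive sums of the largest
statistics and to retain the most significant sum. For products of $p$-values,
this gives the adaptive rank truncated product
\citep{dudbridge2004,yu2009}. The same statistic is the adaptive Fisher
statistic that \citet{song2016} use for change-point detection in multiple
samples. Other adaptive modifications of Fisher's method are studied by
\citet{litseng2011}, \citet{heard2022} and \citet{fang2022}.

Calibration is the main difficulty of this test. \citet{yu2009} use
permutations, \citet{song2016} use simulation, and \citet{dudbridge2004} fit
parametric laws to permutation replicates. Direct resampling requires a number
of replicates inversely proportional to the $p$-value being estimated.
\citet{vsevolozhskaya2019} avoid this cost by passing to a related statistic
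with a more tractable law. For the original statistic, we know of no limit
theorem for a growing number of truncation points, and of no result giving even
the order of the required multiplicity correction.

More is known about tests that scan single order statistics. Higher criticism
\citep{donohojin2004} and the Berk--Jones statistic \citep{berkjones1979} obey
limit laws of the type found by \citet{darlingerdos1956}; see
\citet{jaeschke1979} and \citet{moscovich2016}. Such weak limits do not control
small $p$-values, for which \citet{lisiegmund2015} develop separate
approximations.

These results do not transfer to partial products. Summation over ranks
replaces a rough process by a smooth one, and so changes the rate of boundary
crossings. The boundary consists of exact quantiles that have no closed form.
Finally, a Gaussian approximation of the $k$th sum is inaccurate at level
$\alpha$ unless $k$ is large compared with $\log(1/\alpha)$, and the smaller
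ranks can dominate the answer. We combine exponential tilting
\citep{bahadurrao1960} with a last-exit decomposition and a double-sum
estimate, in the tradition of \citet{pickands1969} and \citet{siegmund1988}.
Two observations make the argument uniform. The tilted laws are log-concave,
so weak limits automatically become local limits. The local shape of the
boundary is then forced by the equality of the marginal tail probabilities, and
no expansion of the quantiles is needed.

We make three contributions. First, we give an explicit approximation to the
null distribution whose relative error vanishes uniformly over all sample sizes
and all maximal truncation ranks. Second, we identify its regimes, including
the exact range in which the Bonferroni correction is sharp and a
Darling--Erd\H{o}s limit law. Third, we prove that the bound of
\citet{hunter1976} and \citet{worsley1982} is uniformly sharp in the tail for
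this statistic. This gives a $p$-value that requires no resampling, is valid in
finite samples, and is asymptotically exact.

Section~\ref{sec:null} defines the statistic and states its null distribution
theory. Section~\ref{sec:calibration} treats calibration and power, and
Section~\ref{sec:conclusion} concludes. The proofs are given in the appendix.

\section{Adaptive rank truncated products}\label{sec:null}

\subsection{Problem formulation and test statistic}

We observe independent $p$-values $p_1,\ldots,p_n$ and test
\[
 H_0:\ p_i\sim U(0,1)\quad\text{for all }i.
\]
Let $p_{(1)}\le\cdots\le p_{(n)}$ be their ordered values, and put
\[
 X_i=-\log p_{(i)},\qquad W_k=\sum_{i=1}^kX_i .
\]
Write $\overline F_k$ for the null survival function of $W_k$. The $p$-value
of the $k$th rank truncated product is $P_k=\overline F_k(W_k)$. Thus $P_1$
gives Tippett's test and $P_n$ gives Fisher's test. For $1\le K\le n$, the
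adaptive statistic and its null distribution function are
\[
 T_K=\min_{1\le k\le K}P_k,\qquad F_{n,K}(\alpha)=\Pp(T_K\le\alpha).
\]
Probabilities are computed under $H_0$ unless stated otherwise.

\subsection{Uniform null distribution}

For $\alpha\in(0,1)$, put $L=\log(1/\alpha)$ and
\begin{equation}\label{eq:def}
 \vartheta_k=\frac{2}{1+\sqrt{1+4k/L}},\qquad
 u_k=\frac{(2-\vartheta_k)k^2}{L},\qquad
 h(u)=\frac{u^ue^{-u}}{\Gamma(u+1)} .
\end{equation}
The function $h$ decreases from $h(0+)=1$, and $h(u)\sim(2\pi u)^{-1/2}$ as
$u\to\infty$. Define the effective number of tests by
\[
 M_K(\alpha)=1+\sum_{k=2}^Kh(u_k).
\]

\begin{theorem}[Uniform null approximation]\label{thm:null}
As $\alpha\to0$,
\[
 \sup_{n\ge1}\ \max_{1\le K\le n}
 \left|\frac{F_{n,K}(\alpha)}{1-\exp\{-\alpha M_K(\alpha)\}}-1\right|
 \longrightarrow0 .
\]
\end{theorem}

No relation among $n$, $K$ and $\alpha$ is assumed, and the approximation does
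not depend on $n$. Except for ranks near $n$, the term $h(u_k)$ approximates
the conditional probability that a run of significant ranks ends at $k$, given
that rank $k$ is significant.

\subsection{Regimes of the multiplicity correction}

\begin{corollary}[Effective number of tests]\label{cor:regimes}
Let $\alpha\to0$, with $K$ depending arbitrarily on $\alpha$.
\begin{enumerate}
\item[(i)] If $K/\sqrt L\to0$, then $M_K(\alpha)\sim K$.
\item[(ii)] If $K/\sqrt L\to x\in(0,\infty)$, then
$M_K(\alpha)\sim\sqrt L\int_0^xh(y^2)\,dy$.
\item[(iii)] If $K/\sqrt L\to\infty$, then
\[
 M_K(\alpha)\sim\sqrt{\frac{L}{2\pi}}
 \left\{\log\frac{K\wedge L}{\sqrt L}
 +\frac1{\sqrt2}\log\frac{K\vee L}{L}\right\}.
\]
\end{enumerate}
In particular, $F_{n,K}(\alpha)\sim K\alpha$ if and only if $K=o(\sqrt L)$.
\end{corollary}

The second term in (iii) comes from the ranks above $L$, where $W_k$ is in a
moderate-deviation regime. The first term comes from the ranks between
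$\sqrt L$ and $L$, where it is in a large-deviation regime. The two terms have
the same order whenever $K=L^\kappa$ with a fixed $\kappa>1$.

\begin{corollary}[Darling--Erd\H{o}s limit]\label{cor:DE}
If $K\to\infty$ and $n\ge K$, then for every $x>0$,
\[
 \Pp\left\{\frac{\log K\sqrt{\log\log K}}{2\sqrt\pi}\,T_K\le x\right\}
 \longrightarrow1-e^{-x}.
\]
\end{corollary}

For the smallest $p$-value of the individual order statistics, the
corresponding factor is $2\log n\log\log n$ \citep{moscovich2016}. Scanning
all partial products therefore needs a correction that is smaller by the
factor $4\sqrt{\pi\log\log n}$.

\section{Analytic calibration and power}\label{sec:calibration}

\subsection{Finite-sample calibration}

Theorem~\ref{thm:null} is asymptotic, and does not by itself guarantee the
level of a test. For that purpose we use exact crossing probabilities. Let
$w_k=w_k(\alpha)$ solve $\overline F_k(w_k)=\alpha$, let $A_k=\{W_k>w_k\}$,
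and put
\begin{equation}\label{eq:Lambda}
 \Lambda_{n,K}(\alpha)=\alpha+\sum_{k=1}^{K-1}\Pp(A_k\setminus A_{k+1}).
\end{equation}
This is the Hunter--Worsley bound for the chain $A_1,\ldots,A_K$; see also
\citet{efron1997}. We set $\Lambda_{n,K}(0)=0$ and $\Lambda_{n,K}(1)=1$.

Every term of \eqref{eq:Lambda} is a one-dimensional integral. By the
representation of \citet{renyi1953}, we may write
\begin{equation}\label{eq:renyi}
 X_i=\sum_{j=i}^n\frac{E_j}{j},\qquad
 W_k=\sum_{j=1}^n\frac{k}{j\vee k}E_j=\sum_{j=1}^kE_j+kX_{k+1},
\end{equation}
where $E_1,\ldots,E_n$ are independent standard exponential variables and
$X_{n+1}=0$. Let $\overline G_k$ be the survival function of the
$\operatorname{Gamma}(k,1)$ law. Then
\begin{align*}
 \overline F_k(w)&=\E\,\overline G_k(w-kX_{k+1}),\\
 \Pp(A_k\setminus A_{k+1})
 &=\E\left[\overline G_k(w_k-kX_{k+1})
 -\overline G_k\{w_{k+1}-(k+1)X_{k+1}\}\right]_+,
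\end{align*}
where $e^{-X_{k+1}}\sim\operatorname{Beta}(k+1,n-k)$ for $k<n$. The first
formula is the known law of the rank truncated product
\citep{dudbridge2003,vsevolozhskaya2019}. The calibrated $p$-value is
\[
 p^{A}=\min\{1,\Lambda_{n,K}(T_K)\}.
\]

\begin{theorem}[Validity and exactness of the calibration]\label{thm:cal}
\leavevmode
\begin{enumerate}
\item[(i)] For all $1\le K\le n$ and $x\in(0,1)$, $\Pp(p^A\le x)\le x$. This
remains true if the $p_i$ are independent and stochastically larger than
$U(0,1)$.
\item[(ii)] Under $H_0$,
\[
 \lim_{\alpha\to0}\ \sup_{1\le K\le n<\infty}
 \left|\frac{\Lambda_{n,K}(\alpha)}{\alpha M_K(\alpha)}-1\right|=0,
 \qquad
 \lim_{x\to0}\ \sup_{1\le K\le n<\infty}
 \left|\frac{\Pp(p^A\le x)}{x}-1\right|=0 .
\]
\item[(iii)] Under $H_0$, if $K\to\infty$, then
$1-\exp\{-\Lambda_{n,K}(T_K)\}\Rightarrow U(0,1)$.
\end{enumerate}
\end{theorem}

Part (i) is a direct use of the Hunter--Worsley bound. Parts (ii) and (iii)
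show how little it loses. For example, the test that rejects when
$p^A\le0.05$ always has size at most $0.05$, and its size tends to
$1-e^{-0.05}=0.0487\ldots$ as $K\to\infty$. By Corollary~\ref{cor:DE}, the
size of the Bonferroni test tends to zero.

\subsection{Consistency under sparse alternatives}

\begin{theorem}[Sparse consistency]\label{thm:power}
Let $K=n\to\infty$. Suppose that the $p_i$ are independent and that
$\Pp(p_i\le x)\ge x$ for all $i$ and $x\in[0,1]$. If, for some
$t=t_n\le1/16$,
\[
 \frac{nt}{(\log\log n)^2}\longrightarrow\infty,\qquad
 \frac{\sum_{i=1}^n\{\Pp(p_i\le t)-8t\}_+}{\sqrt{nt}\,\log\log n}
 \longrightarrow\infty,
\]
then $p^A\to0$ in probability.
\end{theorem}

For example, take one-sided $p$-values from $n$ independent unit-variance
normal observations. Suppose that $\lceil n^{1-\beta}\rceil$ of them have mean
$\sqrt{2r\log n}$ and the others have mean zero, where $1/2<\beta<1$ and
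$r>0$. The conditions hold with $t=n^{-q}$ if
\[
 1-\beta-(\sqrt q-\sqrt r)_+^2>(1-q)/2,\qquad 0<q<1 .
\]
Taking $q$ close to $4r\wedge1$ covers $r>\beta-1/2$ for $\beta\le3/4$, and
$r>(1-\sqrt{1-\beta})^2$ for $\beta>3/4$. This is the whole region above the
detection boundary of \citet{ingster1997} and \citet{donohojin2004}.

\section{Conclusion}\label{sec:conclusion}

We have obtained the null law of the adaptive rank truncated product for
independent $p$-values, with a relative error that vanishes uniformly in the
sample size and the maximal truncation rank. One formula covers the Bonferroni
regime, the Darling--Erd\H{o}s regime, and the two transitions between them.
A computable version of the formula gives a valid $p$-value without
resampling.

Two questions remain. Our proof uses compactness and gives no rate for the
relative error. It also uses independence, through \eqref{eq:renyi}, and a
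corresponding theory for correlated $p$-values would be useful in genetic
applications.

\appendix
\section*{Appendix}

Section~\ref{app:tilt} introduces the tilted laws and bounds the one-step
crossing probabilities. Section~\ref{app:pairs} bounds joint exceedances.
Section~\ref{app:local} finds the local limits after an exceedance, and
Section~\ref{app:blocks} extends them to long blocks of ranks.
Section~\ref{app:main} proves the main results.

\section{Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Throughout, $\alpha$ is smaller than a suitable absolute constant. The
positive constants $c,C$, and those implicit in $\asymp$, are absolute.
Limits are taken along sequences with $\alpha\to0$, on which $n$, $K$ and the
ranks may vary arbitrarily. To prove a uniform limit, it suffices to prove it
along a subsequence of each such sequence. We write $F$, $\Lambda$ and $M$ for
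$F_{n,K}(\alpha)$, $\Lambda_{n,K}(\alpha)$ and $M_K(\alpha)$, and put
\[
 r_k=\Pp(A_{k+1}^c\mid A_k),\qquad 1\le k<n .
\]
Thus $F=\Pp(A_1\cup\cdots\cup A_K)$ and $\Lambda=\alpha(1+\sum_{k<K}r_k)$. The
sequence $u_k$ increases and $k^2/L\le u_k\le2k^2/L$. Hence $h(u_k)$
decreases, and
\begin{equation}\label{eq:Morder}
 h(u_k)\asymp1\wedge\frac{\sqrt L}{k},\qquad
 M\sim\sum_{k=1}^Kh(u_k)\asymp\sqrt L\log\left(1+\frac K{\sqrt L}\right).
\end{equation}

The image of a vector of independent exponential variables under a surjective
affine map has a log-concave density. We use the following facts.

\begin{enumerate}
\item[(F1)] If $\xi$ has mean $0$, variance $1$ and a log-concave density $f$,
then $\Pp(\xi>0)\ge1/e$, $f\le1$ and $f(0)\ge1/8$
\citep[Lemmas 5.4 and 5.5]{lovaszvempala2007}. By Chebyshev's inequality,
$\Pp(1/8<\xi\le4)\ge1/e-1/8-1/16$. Hence $f\ge1/25$ somewhere on $[1/8,4]$,
and log-concavity gives $f\ge1/25$ on $[0,1/8]$.
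\item[(F2)] Suppose that log-concave densities $f_\nu$ on $\R^2$ converge in
distribution to a continuous density $f$ with $f(x)=O(e^{-\beta\|x\|})$. Then
$\sup_xe^{\beta'\|x\|}|f_\nu(x)-f(x)|\to0$ for every $\beta'<\beta$
\citep[Proposition 2]{culesamworth2010}.
\item[(F3)] If $S=\sum_jc_j(E_j-1)$ and $\sum_jc_j^2\le\sigma^2$, then
$\E e^{zS}\le e^{z^2\sigma^2}$ for $|z|\sigma\le1/2$. This follows from
$-x-\log(1-x)\le x^2$ for $|x|\le1/2$. Consequently,
$\Pp(|S|>x\sigma)\le3e^{-x/2}$ for $x\ge0$.
\end{enumerate}

\subsection{Exponential tilting and one-step crossings}\label{app:tilt}

By (F1), $w_k>\E W_k$. The mean of $W_k$ under the law proportional to
$e^{\theta W_k}\Pp$ increases to infinity as $\theta\uparrow1$. Let
$\theta_k\in(0,1)$ be the value at which this mean is $w_k$. Denote the
corresponding law by $\Q_k$ and its expectation by $\E_k$. Put
\[
 \tau_k=k\theta_k,\qquad a_k=k-\tau_k,\qquad
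 b_k=\frac{\theta_k}{1-\theta_k},\qquad
 J_k=\frac{\tau_k^2}{a_k}=kb_k\theta_k .
\]
Under $\Q_k$, the $E_j$ are independent exponential variables with rates
$\lambda_{kj}=1-\tau_k/(j\vee k)$. The variables $\xi_j=\lambda_{kj}E_j-1$ are
therefore independent centered standard exponentials. Define
\[
 \mu_j=\frac{\tau_k}{(j\vee k)-\tau_k},\qquad
 V_k=\theta_k(W_k-w_k)=\sum_{j=1}^n\mu_j\xi_j,\qquad
 s_k^2=\sum_{j=1}^n\mu_j^2 .
\]
With $\varphi(x)=x-\log(1+x)$ and $I_k=\sum_j\varphi(\mu_j)$, we have
\begin{equation}\label{eq:LR}
 \frac{d\Q_k}{d\Pp}=e^{I_k+V_k},\qquad A_k=\{V_k>0\}.
\end{equation}
We omit the subscript $k$ on these parameters when only one rank is involved.

\begin{lemma}\label{lem:tilt}
Uniformly over $1\le k\le n$,
\[
 \alpha\asymp e^{-I}/s,\qquad I\sim L,\qquad J\asymp L,\qquad
 kb^2\le s^2\le2kb^2,
\]
\begin{equation}\label{eq:orders}
 \theta^2\asymp\frac L{k+L},\qquad 1-\theta\asymp\frac k{k+L},\qquad
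 a\asymp\frac{k^2}{k+L},\qquad b\asymp\frac{\sqrt{L(k+L)}}{k},
\end{equation}
and
\begin{equation}\label{eq:IJ}
 0\le1-\frac IJ\le\frac1k+\frac a{a+n-k}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\varphi(b)=\int_0^bx(1+x)^{-1}dx$ and $\theta=b/(1+b)$, we have
$b\theta/2\le\varphi(b)\le b\theta$. The first $k$ coefficients $\mu_j$ equal
$b$, so $I\ge J/2$. The function $x\mapsto\varphi\{\tau/(x-\tau)\}$ decreases
on $[k,\infty)$ from the value $\varphi(b)$, and
\[
 \int_y^\infty\varphi\left(\frac\tau{x-\tau}\right)dx
 =y\log\frac y{y-\tau}-\tau\le\frac{\tau^2}{y-\tau},\qquad y\ge k .
\]
At $y=k$ the integral is $k\log(1+b)-k\theta=J-k\varphi(b)$, because
$b-\theta=b\theta$. Comparing the sum over $k<j\le n$ with this integral gives
\[
 J-\varphi(b)-\frac{\tau^2}{n-\tau}\le I\le J,
\]
which proves \eqref{eq:IJ}. In the same way,
$kb^2\le s^2\le kb^2+\tau^2/a\le2kb^2$. Since $kb^2=J(1+b)$ and
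$b=\theta+J/k\le1+J$, it follows that $J\le s^2\le2J(J+2)$.

By \eqref{eq:LR} and (F1),
\[
 \alpha=e^{-I}\,\E_k(e^{-V};V>0)\asymp\frac{e^{-I}}{1+s}.
\]
Thus $L=I+\log(1+s)+O(1)$. The preceding bounds now give $I\sim L$,
$J\asymp L$ and $s\to\infty$. Finally,
$\theta^2/(1-\theta)=J/k\asymp L/k$ and
$3/4\le\theta^2+(1-\theta)\le1$, which imply \eqref{eq:orders}.
\end{proof}

For $1\le d\le n-k$, the centered increment is
\[
 Y_d=\theta\{W_{k+d}-W_k-\E_k(W_{k+d}-W_k)\}
 =\theta\sum_{i=1}^{n-k}\frac{i\wedge d}{a+i}\,\xi_{k+i}.
\]
With $D_d=\theta\{w_{k+d}-w_k-\E_k(W_{k+d}-W_k)\}$, we have
\begin{equation}\label{eq:Akd}
 A_{k+d}=\{V+Y_d>D_d\}.
\end{equation}

\begin{lemma}\label{lem:onestep}
Let $k<n$. Every nonnegative function $H$ of $(E_j)_{j>k}$ satisfies
$\E(H\mid A_k)\le C\,\E_kH$. Moreover, $r_k\le C(1\wedge\sqrt L/k)$.
\end{lemma}

\begin{proof}
Under $\Q_k$, the conditional density of $V$ given $(E_j)_{j>k}$ is at most
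$1/(b\sqrt k)\le\sqrt2/s$, by (F1). Hence
\[
 \E(H;A_k)=e^{-I}\E_k(He^{-V};V>0)\le\sqrt2\,e^{-I}s^{-1}\E_kH
 \le C\alpha\,\E_kH .
\]
Let $\sigma^2=\E_kY_1^2$. Then $\sigma^2\le\theta^2/a=J/k^2\le CL/k^2$, so it
suffices to prove $r_k\le C\sigma$. We may assume $\sigma\le1/4$. If
$D_1\le0$, the density bound gives
\[
 \alpha r_k=e^{-I}\E_k(e^{-V};0<V\le D_1-Y_1)\le C\alpha\,\E_k|Y_1|
 \le C\alpha\sigma .
\]
If $D_1>0$, we use $\Pp(A_k)=\Pp(A_{k+1})$ to write
\[
 \alpha r_k=\Pp(A_{k+1}\setminus A_k)
 =e^{-I}\E_k(e^{-V};D_1-Y_1<V\le0)\le C\alpha\,\E_k(e^{Y_1}-1)_+ .
\]
By (F3) and $\E_ke^{Y_1}\ge1$, we have
$\E_k(e^{Y_1}-1)^2\le e^{4\sigma^2}-1\le C\sigma^2$.
\end{proof}

\subsection{Joint exceedances}\label{app:pairs}

\begin{lemma}\label{lem:pairs}
Let $k<l\le n$ and $d=l-k$. Then
\begin{equation}\label{eq:pair-small}
 \Pp(A_l\mid A_k)\le C(1+d)(Cl^2/L)^{d/2}.
\end{equation}
If also $n-k\ge a_k$ and $k\ge\epsilon\sqrt L$ for some $\epsilon\in(0,1]$,
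then
\begin{equation}\label{eq:pair}
 \Pp(A_l\mid A_k)\le
 \begin{cases}
 C\exp(-c\epsilon d\sqrt L/k),&l\le2k,\\
 CL\exp(-c\epsilon\sqrt L),&l>2k .
 \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\overline\Q$ make the $E_j$ independent exponential variables with rates
$(\lambda_{kj}+\lambda_{lj})/2$. Put
\[
 \overline V=\frac{V_k+V_l}2,\qquad
 \gamma_j=\log\frac{\lambda_{kj}}{\lambda_{lj}},\qquad
 \rho=\prod_{j=1}^n\frac1{\cosh(\gamma_j/2)} .
\]
Then $d\Pp/d\overline\Q=\rho\,e^{-(I_k+I_l)/2}e^{-\overline V}$. Under
$\overline\Q$, the variable $\overline V$ is log-concave, and its standard
deviation is at least $\sqrt k\,(b_k\wedge b_l)$. Since
$A_k\cap A_l\subset\{\overline V>0\}$, Lemma~\ref{lem:tilt} and (F1) give
\begin{equation}\label{eq:hellinger}
 \Pp(A_l\mid A_k)
 \le C\rho\sqrt{s_ks_l}\,
 \min\left\{1,\frac1{\sqrt k\,(b_k\wedge b_l)}\right\}
 \le C\rho\min\left(L,\frac lk\right).
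\end{equation}
The last step uses $s_l\le Cs_k$, $s_k\asymp\sqrt k\,b_k\le CL$ and
$b_k/b_l\le Cl/k$.

For $k<j\le l$, we have $\lambda_{lj}=1-\theta_l\le Cl/L$ and
$\lambda_{kj}\ge1/l$. The $j$th factor of $\rho$ is thus at most
$2(\lambda_{lj}/\lambda_{kj})^{1/2}\le(Cl^2/L)^{1/2}$. The other factors are
at most one. This proves \eqref{eq:pair-small}.

For the second claim, put
\[
 g_j=\log\frac{j-\theta_kk}{j-\theta_k(l\wedge j)},\qquad j>k .
\]
If $\theta_l\ge\theta_k$, then $\gamma_j\ge g_j$ for all $j>k$. If
$\theta_l<\theta_k$, then
\[
 \frac{\lambda_{lj}}{\lambda_{l1}}
 =1+b_l\left(1-\frac{l\wedge j}j\right)
 \le1+b_k\left(1-\frac{l\wedge j}j\right)
 =\frac{1-\theta_k(l\wedge j)/j}{1-\theta_k},
\]
so $\gamma_j-\gamma_1\ge g_j$. Also $\gamma_1=\cdots=\gamma_k$. In either case,
for $1\le i\le k\wedge(n-k)$,
\[
 |\gamma_i|+|\gamma_{k+i}|\ge g_{k+i}\ge1-e^{-g_{k+i}}
 =\frac{\theta_k(i\wedge d)}{a_k+i}.
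\]
The right side is at most one, and $\log\cosh(x/2)\ge c(x^2\wedge1)$. Hence
\[
 -\log\rho\ge cS,\qquad
 S=\sum_{i=1}^{k\wedge(n-k)}
 \left\{\frac{\theta_k(i\wedge d)}{a_k+i}\right\}^2 .
\]
Put $t=d\sqrt L/k$, and recall that $a_k<k$. We bound $S$ by using
\eqref{eq:orders}.
\begin{itemize}
\item If $d\le a_k$, the terms with $a_k/2\le i\le\lceil a_k\rceil$ give
$S\ge c\theta_k^2d^2/a_k\ge ct^2\ge c(\epsilon t-1)$.
\item If $a_k<d\le k$, the terms with $d/2\le i\le d$ give
$S\ge c\theta_k^2d\ge c\epsilon t$.
\item If $d>k$, the terms with $k/2\le i\le k$ give
$S\ge c\theta_k^2k\ge c\epsilon\sqrt L$.
\end{itemize}
Substitution in \eqref{eq:hellinger} proves \eqref{eq:pair}.
\end{proof}

\subsection{Local limits after an exceedance}\label{app:local}

The next lemma recovers the constants $D_d$ from the identity
$\Pp(A_{k+d})=\Pp(A_k)$. All objects in it vary along a sequence, except for
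$t$, $\beta$, $f$, $Z$ and $\mathcal E$.

\begin{lemma}\label{lem:overshoot}
Let $(V,Y)$ have a log-concave density under $\Q$. Let $s\to\infty$,
$\sigma>0$ and $\sigma\to t\in[0,\infty)$. Suppose that $(V/s,Y/\sigma)$
converges in distribution to a positive continuous density $f$ with
$f(x)=O(e^{-\beta\|x\|})$ for some $\beta>t$. Define the measure
\[
 \nu(B)=\frac{\E_{\Q}(e^{-V};B)}{\E_{\Q}(e^{-V};V>0)},
\]
and suppose that $\nu(V+Y>D)=1$. Let $Z$ have density proportional to
$f(0,\cdot)$, and let $\mathcal E$ be an independent standard exponential
variable. Then:
\begin{enumerate}
\item[(i)] $(V,Y/\sigma)\Rightarrow(\mathcal E,Z)$ under the restriction of
$\nu$ to $\{V>0\}$;
\item[(ii)] $D\to\log\E e^{tZ}$;
\item[(iii)] if $t=0$, then $\nu(V>0,\,V+Y\le D)\sim\sigma\,\E(\E Z-Z)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde f$ be the density of $(V/s,Y/\sigma)$ and fix
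$\beta'\in(t,\beta)$. By (F2), $\widetilde f\to f$ uniformly, and
$\widetilde f(v,y)=O(e^{-\beta'|y|})$ uniformly in $v$ and along the sequence.
For $H\ge0$,
\[
 s\,\E_{\Q}\{e^{-V}H(V,Y/\sigma)\}
 =\iint e^{-v}H(v,y)\widetilde f(v/s,y)\,dv\,dy .
\]
Dominated convergence proves (i). For fixed $x$, the substitution
$v=x-\sigma y+v'$ and dominated convergence give
$\nu(V+Y>x)\to e^{-x}\E e^{tZ}$. The left side is monotone in $x$ and equals
one at $D$, so (ii) follows.

If $t=0$, the substitution $v=\sigma v'$ gives, for fixed $x$,
\begin{align*}
 \sigma^{-1}\nu(V>0,\,V+Y\le\sigma x)&\longrightarrow\E(x-Z)_+,\\
 \sigma^{-1}\nu(V\le0,\,V+Y>\sigma x)&\longrightarrow\E(Z-x)_+ .
\end{align*}
The difference of the left sides is nondecreasing in $x$, vanishes at
$D/\sigma$, and tends to $x-\E Z$. Hence $D/\sigma\to\E Z$. The first limit
and monotonicity in $x$ now give (iii).
\end{proof}

We apply the lemma with $\Q=\Q_k$ and $Y=Y_d$. Then $\nu=\Pp/\alpha$ by
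\eqref{eq:LR}, and the condition on $D=D_d$ holds by \eqref{eq:Akd}.

Call a sequence of ranks $k$ \emph{regular} if $\liminf k/\sqrt L>0$ and
$(n-k)/(1+a_k)\to\infty$. For such a sequence,
\begin{equation}\label{eq:regular}
 J_k\sim L,\qquad\theta_k-\vartheta_k\longrightarrow0 .
\end{equation}
The first relation follows from \eqref{eq:IJ}. For the second, the function
$\log\{x^2/(1-x)\}$ has derivative at least $3$ on $(0,1)$, and its values at
$\theta_k$ and $\vartheta_k$ are $\log(J_k/k)$ and $\log(L/k)$. The same
derivative bound shows that $u_l\sim u_k$ whenever $l\sim k$. Below, $\Phi$ is
the standard normal distribution function.

\begin{lemma}\label{lem:local}
Let $k$ be regular, and fix $m\ge1$ and $\eta>0$.
\begin{enumerate}
\item[(a)] If $k^2/L\to u\in(0,\infty)$, then $u_k\to u$, $r_k\to h(u)$, and
\[
 \Pp(A_{k+1}^c\cap\cdots\cap A_{k+m}^c\mid A_k)\longrightarrow h(u).
\]
\item[(b)] If $k^2/L\to\infty$, then $r_k\sim h(u_k)$. If moreover
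$d_i/\sqrt{u_k}\to i\eta$ for $1\le i\le m$, then
\[
 \Pp(A_{k+d_1}^c\cap\cdots\cap A_{k+d_m}^c\mid A_k)
 \longrightarrow2\Phi(\eta/2)-1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:regular}, $\theta\to1$, $u_k\to u$ and
$a=k^2\theta^2/J\to u$. Since $n-k\to\infty$, the law of $Y_1$ under $\Q_k$
converges to that of $Z=\sum_{i\ge1}\xi_i/(u+i)$. Let $\psi=\Gamma'/\Gamma$,
and let $G_v$ denote a $\operatorname{Gamma}(v,1)$ variable. The Weierstrass
product gives
\[
 \E e^{zZ}=\prod_{i\ge1}\frac{e^{-z/(u+i)}}{1-z/(u+i)}
 =e^{z\psi(u+1)}\frac{\Gamma(u+1-z)}{\Gamma(u+1)},\qquad z<u+1 .
\]
Thus $Z$ has the law of $\psi(u+1)-\log G_{u+1}$. The terms of $V$ with $j>k$
have total variance at most $J=o(s^2)$, because $s^2\ge J(1+b)$ and
$b\to\infty$. Hence $(V/s,Y_1)$ converges in distribution to $(N,Z)$, with $N$
standard normal and independent of $Z$. The limiting density is positive,
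continuous and $O(e^{-(u+1)\|x\|})$. Lemma~\ref{lem:overshoot} with
$\sigma=1$ gives $D_1\to\psi(u+1)-\log u$ and, conditionally on $A_k$,
\begin{equation}\label{eq:next}
 \theta(W_{k+1}-w_{k+1})=V+Y_1-D_1\Rightarrow\mathcal E+\log(u/G_{u+1}).
\end{equation}
Consequently,
\[
 r_k\longrightarrow\E(1-u/G_{u+1})_+
 =\Pp(G_{u+1}>u)-\Pp(G_u>u)=h(u).
\]
The limit of $D_1$ also gives
\[
 w_{k+1}-w_k=\frac{D_1}\theta+\sum_{i=1}^{n-k}\frac1{a+i}
 =\log(n-k)-\log u+o(1).
\]
The ranks $k+1,\ldots,k+m$ satisfy the same hypotheses as $k$. Hence
$w_{k+i+1}-w_{k+i}=w_{k+1}-w_k+o(1)$ for $i\le m$. On $A_k\setminus A_{k+1}$,
we have $X_j\le X_{k+1}<w_{k+1}-w_k$ for all $j>k$, and therefore
\[
 W_{k+i}-w_{k+i}\le W_{k+1}-w_{k+1}+o(1),\qquad 2\le i\le m,
\]
with a deterministic $o(1)$. On this event, the occurrence of any of
$A_{k+2},\ldots,A_{k+m}$ forces $|W_{k+1}-w_{k+1}|=o(1)$. The conditional
probability of this tends to zero, since the limit in \eqref{eq:next} has no
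atoms.

(b) Now $a\to\infty$ by \eqref{eq:orders}, and
$\sum_{i=1}^{n-k}(a+i)^{-2}\sim1/a$. Under $\Q_k$,
\[
 s^2\sim kb^2+J,\qquad
 \Var(Y_1)\sim\frac{\theta^2}a=\frac J{k^2},\qquad
 \Cov(V,Y_1)\sim\frac{\theta\tau}a .
\]
The squared correlation of $V$ and $Y_1$ is thus
\[
 \frac J{kb^2+J}+o(1)=\frac{1-\theta}{2-\theta}+o(1).
\]
Pass to a subsequence on which $\theta\to\theta_*\in[0,1]$. The coefficients of
$V/s$ are at most $k^{-1/2}$, and those of $\sqrt{u_k}\,Y_1$ are
$O(a^{-1/2})$. By Lindeberg's theorem, $(V/s,\sqrt{u_k}\,Y_1)$ has a centered
Gaussian limit. By \eqref{eq:regular}, its variances are $1$ and
$2-\theta_*$, and its squared correlation is $(1-\theta_*)/(2-\theta_*)$. The
limit is nondegenerate, and the conditional variance of its second coordinate
given the first is one. Hence $Z$ in Lemma~\ref{lem:overshoot} is standard
normal. Taking $\sigma=u_k^{-1/2}\to0$ gives
\[
 r_k\sim(2\pi u_k)^{-1/2}\sim h(u_k),
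\]
and $(V,\sqrt{u_k}\,Y_1)\Rightarrow(\mathcal E,Z)$ conditionally on $A_k$.

Suppose that $d/\sqrt{u_k}\to t\in(0,\infty)$. By \eqref{eq:orders},
$d=o(a)$. In particular $k+d\le n$, and
\[
 \E_k(Y_d-dY_1)^2\le\frac{\theta^2d^3}{a^2}
 =\frac da\cdot\frac{d^2J}{k^2}\longrightarrow0 .
\]
Thus Lemma~\ref{lem:overshoot} applies to $Y_d$ with $\sigma=d/\sqrt{u_k}$, and
gives $D_d\to t^2/2$. By Lemma~\ref{lem:onestep}, $Y_d-dY_1\to0$ in
probability also conditionally on $A_k$. It follows that, conditionally on
$A_k$,
\[
 (V+Y_{d_i}-D_{d_i})_{1\le i\le m}\Rightarrow
 \{\mathcal E+i\eta Z-(i\eta)^2/2\}_{1\le i\le m}.
\]
The limit is concave in $i$ and positive at $i=0$. All of its $m$ entries are
therefore nonpositive exactly when the first one is. This has probability
$\E(1-e^{\eta Z-\eta^2/2})_+=2\Phi(\eta/2)-1$.
\end{proof}

\subsection{From local limits to blocks of ranks}\label{app:blocks}

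For $\epsilon\in(0,1]$, define the integer interval
\[
 \mathcal G_\epsilon=\left\{k\ge\epsilon\sqrt L:\
 n-k\ge\left(1+\frac{k^2}{k+L}\right)\log L\right\}.
\]
By \eqref{eq:orders}, every sequence of ranks in $\mathcal G_\epsilon$ is
regular.

\begin{lemma}\label{lem:block}
Fix $\epsilon\in(0,1]$. Then $r_k\sim h(u_k)$ uniformly over
$k\in\mathcal G_\epsilon$. Uniformly over integer intervals
$B\subset\mathcal G_\epsilon$ with $\max B\le e^{L^2}\min B$,
\[
 \Pp\Big(\bigcup_{k\in B}A_k\Big)\ge\{1-o(1)\}\,\alpha\sum_{k\in B}h(u_k).
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:local} by passing to subsequences.
For the second, fix $\delta\in(0,1/2)$ and choose $\eta\in(0,1)$ such that
\[
 2\Phi(\eta/2)-1>(1-\delta)\eta/\sqrt{2\pi}.
\]
For a rank $k$, define its successors by $k^{(0)}=k$ and
$k^{(i+1)}=k^{(i)}+\lceil\eta\sqrt{u_{k^{(i)}}}\,\rceil$. Then
$k^{(i)}-k\ge i\eta k/\sqrt L$. If $k/\sqrt L\to\infty$, then
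\[
 \frac{k^{(i)}-k}{\sqrt{u_k}}\longrightarrow i\eta,\qquad
 \lceil\eta\sqrt{u_k}\,\rceil h(u_k)\longrightarrow\frac\eta{\sqrt{2\pi}}.
\]
Apply Lemma~\ref{lem:local}(b) to the first $m$ successors. By
\eqref{eq:pair}, the later successors up to $2k\wedge n$ have total conditional
probability at most $C\sum_{i>m}e^{-c\epsilon\eta i}$, which is small for
large $m$. Hence there is a constant $R$ such that, for small $\alpha$ and all
$k\in\mathcal G_\epsilon$ with $k\ge R\sqrt L$,
\begin{equation}\label{eq:exit1}
 \Pp\big(\text{no }A_{k^{(i)}}\text{ with }k<k^{(i)}\le2k\wedge n
 \text{ occurs}\mid A_k\big)
 \ge(1-\delta)\lceil\eta\sqrt{u_k}\,\rceil h(u_k).
\end{equation}
Indeed, otherwise \eqref{eq:exit1} would fail along a regular sequence with
$k/\sqrt L\to\infty$.

Next let $k\in\mathcal G_\epsilon$ and $k<R\sqrt L$. Apply
Lemma~\ref{lem:local}(a) to the next $m$ ranks. The later ranks up to
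$2k\wedge n$ have total conditional probability at most
$C\sum_{d>m}e^{-c\epsilon d/R}$. For small $\alpha$, it follows that
\begin{equation}\label{eq:exit2}
 \Pp\big(\text{no }A_l\text{ with }k<l\le2k\wedge n\text{ occurs}\mid A_k\big)
 \ge(1-\delta)h(u_k).
\end{equation}

Put $d(k)=1$ for $k<R\sqrt L$ and $d(k)=\lceil\eta\sqrt{u_k}\,\rceil$
otherwise. Let $B^*$ consist of the points of $B$ obtained from $\min B$ by
iterating $k\mapsto k+d(k)$. Each step beyond $R\sqrt L$ multiplies $k$ by at
least $1+\eta/\sqrt L$, so $|B^*|=O(L^{5/2})$. By \eqref{eq:pair}, uniformly
over $k\in B^*$,
\[
 \sum_{l\in B^*,\ l>2k}\Pp(A_l\mid A_k)
 =O(L^{7/2}e^{-c\epsilon\sqrt L})\longrightarrow0 .
\]
The numbers $d(k)h(u_k)$ are bounded away from zero. Decomposing according to
the last event that occurs, and using \eqref{eq:exit1} and \eqref{eq:exit2},
we obtain
\[
 \Pp\Big(\bigcup_{k\in B^*}A_k\Big)
 =\alpha\sum_{k\in B^*}\Pp\Big(\bigcap_{l\in B^*,\,l>k}A_l^c\Bigm|A_k\Big)
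 \ge(1-2\delta)\alpha\sum_{k\in B^*}d(k)h(u_k).
\]
The last sum is at least $\sum_{k\in B}h(u_k)$, because $h(u_k)$ decreases.
Since $\delta$ is arbitrary, the claim follows.
\end{proof}

\begin{lemma}\label{lem:Lambda}
Suppose that $\liminf K/\sqrt L>0$. Then
\begin{equation}\label{eq:bad}
 \lim_{\epsilon\to0}\limsup\frac1M
 \sum_{k\le K,\ k\notin\mathcal G_\epsilon}
 \left(1\wedge\frac{\sqrt L}k\right)=0,
\end{equation}
and $\Lambda\sim\alpha M$.
\end{lemma}

\begin{proof}
By \eqref{eq:Morder}, $\liminf M/\sqrt L>0$. The ranks below $\epsilon\sqrt L$
contribute at most $\epsilon\sqrt L$ to the sum. Put $R=\log L$, and consider
the ranks $k\le K$ with $n-k<R\{1+k^2/(k+L)\}$.

If $n\le L/R^2$, these ranks satisfy $n-k<R+n/R$. They all exceed $n/2$, since
$n\ge K$ and $R=o(K)$. Their contribution is at most $R+1+2\sqrt L/R=o(M)$.

If $n>L/R^2$, these ranks satisfy $k>n/(3R)$, so their contribution is
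$O(\sqrt L\log R)$. If there is any such rank, then $K>L/(3R^3)$, and
\eqref{eq:Morder} gives $M\ge c\sqrt L\log L$. The contribution is again
$o(M)$. This proves \eqref{eq:bad}.

Both $r_k$ and $h(u_k)$ are at most $C(1\wedge\sqrt L/k)$, and they are
uniformly equivalent on $\mathcal G_\epsilon$. Since $M\to\infty$, it follows
that $1+\sum_{k<K}r_k\sim M$.
\end{proof}

\subsection{Proofs of the main results}\label{app:main}

For $i\le j$, decomposition at the last event that occurs gives the
Hunter--Worsley bound
\begin{equation}\label{eq:HW}
 \Pp(A_i\cup\cdots\cup A_j)\le\alpha\Big(1+\sum_{k=i}^{j-1}r_k\Big).
\end{equation}
It holds for every $\alpha\in(0,1)$. In particular,
$F\le\Lambda\le K\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:null}]
After passing to a subsequence, one of four cases holds.

\emph{Case 1: $K=o(\sqrt L)$.} By \eqref{eq:pair-small},
\[
 \max_{k\le K}\sum_{k<l\le K}\Pp(A_l\mid A_k)
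 \le C\sum_{d\ge1}(1+d)(CK^2/L)^{d/2}\longrightarrow0 .
\]
The second Bonferroni inequality gives $F\ge\{1-o(1)\}K\alpha$. Since
$h(0+)=1$, we also have $M\sim K$. Hence $F\sim\Lambda\sim\alpha M\to0$.

\emph{Case 2: $\liminf K/\sqrt L>0$ and $K\le e^{L^2}$.}
Lemma~\ref{lem:Lambda} gives $F\le\Lambda\sim\alpha M$. Apply
Lemma~\ref{lem:block} to $B=\mathcal G_\epsilon\cap[1,K]$, and let
$\epsilon\to0$ using \eqref{eq:bad}. This gives $F\ge\{1-o(1)\}\alpha M$.
Again $\alpha M\to0$, so the claim follows.

\emph{Case 3: $e^{L^2}<K\le\exp(e^{2L})$.} When $k/L\to\infty$, we have
$h(u_k)\sim\sqrt L/(2\sqrt\pi\,k)$. Together with \eqref{eq:Morder}, this gives
\[
 M\sim\frac{\sqrt L\log K}{2\sqrt\pi}.
\]

For the upper bound, split $\{1,\ldots,K\}$ into the sets on which
$\lfloor(\log k)/L\rfloor$ is constant. Let $\pi_i$ be the probability of the
union of the $A_k$ over the $i$th set. By \eqref{eq:HW} and
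Lemmas~\ref{lem:onestep} and~\ref{lem:Lambda},
\[
 \max_i\pi_i\le C\alpha L^{3/2}\longrightarrow0,\qquad
 \sum_i\pi_i\le\Lambda+\alpha\left(1+\frac{\log K}L\right)\sim\alpha M .
\]
These unions are increasing events in the independent variables $E_j$.
Independent variables are associated \citep{esary1967}, so
\[
 1-F\ge\prod_i(1-\pi_i)\ge\exp[-\{1+o(1)\}\alpha M].
\]

For the lower bound, put
\[
 \ell=L^{3/2},\qquad g=12L,\qquad t_i=i(\ell+2g),\qquad
 N=\left\lfloor\frac{\log K}{\ell+2g}\right\rfloor-1,
\]
and let $B_i=\{k:e^{t_i}\le k\le e^{t_i+\ell}\}$ for $1\le i\le N$. Then
$N\ell\sim\log K$, and all these blocks lie in $[e^\ell,Ke^{-2g}]$. The windows
$\mathcal W_i=(e^{t_i-g},e^{t_i+\ell+g}]$ are disjoint. For $k\in B_i$, define
\[
 R_k=\sum_{j\le n,\ j\notin\mathcal W_i}\frac k{j\vee k}(E_j-1).
\]
Its variance is at most $3ke^{-g}$. Let $\Omega$ be the event that
$|R_k|\le\alpha^2\sqrt k$ for all $k\in\bigcup_iB_i$. By (F3),
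\[
 \Pp(\Omega^c)\le3K\exp(-e^{4L}/4)=o(\alpha).
\]
The event
\[
 H_i=\bigcup_{k\in B_i}\{W_k-R_k>w_k(\alpha)+\alpha^2\sqrt k\}
\]
depends only on the $E_j$ with $j\in\mathcal W_i$. Hence $H_1,\ldots,H_N$ are
independent.

Put $\alpha'=\alpha-2\alpha^2$. By (F1), the density of $W_k$ is at most
$k^{-1/2}$. Thus $w_k(\alpha')\ge w_k(\alpha)+2\alpha^2\sqrt k$, and on
$\Omega$,
\[
 \bigcup_{k\in B_i}\{W_k>w_k(\alpha')\}\ \subset\ H_i\ \subset\
 \bigcup_{k\in B_i}A_k .
\]
Lemma~\ref{lem:block} applies to each $B_i$ at level $\alpha'$, with
$\epsilon=1$. It gives, uniformly in $i$,
\[
 \Pp(H_i)\ge\{1-o(1)\}\frac{\alpha\sqrt L\,\ell}{2\sqrt\pi}-o(\alpha).
\]
Therefore
\[
 F\ge1-\prod_{i=1}^N\{1-\Pp(H_i)\}-\Pp(\Omega^c)
 \ge1-\exp[-\{1-o(1)\}\alpha M]-o(\alpha).
\]
For $x,y>0$, the ratio $(1-e^{-yx})/(1-e^{-x})$ lies between $y$ and $1$.
Also $1-e^{-\alpha M}\ge\alpha/2$. The two bounds thus give
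$F\sim1-e^{-\alpha M}$.

\emph{Case 4: $K>\exp(e^{2L})$.} For $K'=\lfloor\exp(e^{2L})\rfloor$, we have
$\alpha M_{K'}(\alpha)\to\infty$, and Case 3 gives $F_{n,K'}(\alpha)\to1$. By
monotonicity in $K$, both $F$ and $1-e^{-\alpha M}$ tend to one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
Part (i) follows from $h(0+)=1$. In part (ii), $\vartheta_k\to1$ uniformly over
$k\le K$, so $M/\sqrt L$ is asymptotic to a Riemann sum for the integral.

For (iii), fix a large $R$. By \eqref{eq:Morder}, the ranks with
$k\le R\sqrt L$ or $L/R\le k\le RL$ contribute $O(\sqrt L\log R)=o(M)$. Up to
a relative error that vanishes as $R\to\infty$, the term $h(u_k)$ equals
$\sqrt{L/(2\pi)}/k$ for $R\sqrt L<k<L/R$, and $\sqrt{L/(4\pi)}/k$ for $k>RL$.
Summing and letting $R\to\infty$ proves (iii).

If $K=o(\sqrt L)$, then $F\sim K\alpha$ by Case 1 above. Otherwise (ii) or
(iii) holds along a subsequence. There $\limsup M/K<1$, because $h<1$, and
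Theorem~\ref{thm:null} gives $\limsup F/(K\alpha)<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:DE}]
Take $\alpha=2\sqrt\pi\,x/(\log K\sqrt{\log\log K})$. Then $L\sim\log\log K$,
and Corollary~\ref{cor:regimes}(iii) gives
$M\sim\sqrt L\log K/(2\sqrt\pi)$. Hence $\alpha M\to x$, and
Theorem~\ref{thm:null} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cal}]
Under $H_0$, each $P_k$ is uniform. Hence $T_K$ has no atoms, and
$F_{n,K}(T_K)$ is uniform. By \eqref{eq:HW}, $p^A\ge F_{n,K}(T_K)$. Since
$F_{n,K}(T_K)$ is nondecreasing in each $p_i$, part (i) follows.

The first limit in (ii) follows from Case 1 above and Lemma~\ref{lem:Lambda}.
Together with Theorem~\ref{thm:null}, it gives
\begin{equation}\label{eq:FLambda}
 F_{n,K}(\alpha)\sim1-\exp\{-\Lambda_{n,K}(\alpha)\}\qquad(\alpha\to0),
\end{equation}
uniformly in $n$ and $K$. Since $\alpha\le F_{n,K}(\alpha)$, we obtain
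$\Lambda\sim F$ along every sequence with $F\to0$. Fix $\delta\in(0,1)$. For
small $x$, uniformly in $n$ and $K$, the event $F_{n,K}(T_K)\le(1-\delta)x$
therefore implies $p^A\le x$. Hence $(1-\delta)x\le\Pp(p^A\le x)\le x$, which
proves the second limit.

If $K\to\infty$, then $T_K\to0$ in probability by Corollary~\ref{cor:DE}.
Part (iii) follows from \eqref{eq:FLambda} and the uniform distribution of
$F_{n,K}(T_K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Realize $p_i$ as its quantile function evaluated at $U_i$, where the $U_i$ are
independent and uniform. Then $p_i\le U_i$. Let $W_k^0$ be the analogue of
$W_k$ computed from the $U_i$. The number of indices with $p_i\le t$ and
$U_i>8t$ is a sum of independent indicators with mean
\[
 N_n=\sum_{i=1}^n\{\Pp(p_i\le t)-8t\}_+\longrightarrow\infty .
\]
Put $k=\lceil4nt\rceil$ and $m=\lfloor(N_n/2)\wedge nt\rfloor$. The assumptions
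give $m/(\sqrt k\log\log n)\to\infty$. By Chebyshev's inequality, with
probability tending to one there are at least $m$ such indices, and
\[
 2t\le U_{(k-m)}\le U_{(k)}\le8t .
\]
On this event, combine $m$ of these indices with the $k-m$ indices having the
smallest $U_i$. The two groups are disjoint, so
\[
 W_k\ge W_{k-m}^0+m\log(1/t)\ge W_k^0+m\log2 .
\]
By \eqref{eq:renyi}, $\Var(W_k^0)\le2k$. Hence $W_k\ge\E W_k^0+m/2$ with
probability tending to one. In that case (F3) gives, for large $n$,
\[
 T_n\le P_k\le3\exp(-cm/\sqrt k)\le(\log n)^{-2}.
\]
By Lemma~\ref{lem:onestep},
$\Lambda_{n,n}(\alpha)\le C\alpha\sqrt{\log(1/\alpha)}\log n$ for small
$\alpha$. This bound tends to zero uniformly over $\alpha\le(\log n)^{-2}$.
\end{proof}

\end{document}
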